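\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\op}{\operatorname}
\newcommand{\ep}{\epsilon}
\newcommand{\ccM}{{\mathbf c_{\mathrm M}}}

\title{A short proof of superpolynomial ball growth for Liouville quantum gravity with matter central charge in $(1,25)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne, Holden, Pfeffer, and Remy modeled Liouville quantum gravity with matter central charge $\ccM<25$ by a dyadic tiling built from the Gaussian free field. They showed that for $\ccM\in(1,25)$ the volume of a graph distance ball in this tiling grows faster than every power of its radius. Their proof uses SLE$_4$ level lines, two white noise approximations of the field, a percolation argument, and the Liouville measure.

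We give a short proof which uses none of these. The main step is a crossing estimate. It holds because the average of the field against the equilibrium measure of a set is independent of the differences of the field inside that set. We also obtain short proofs of the other two main results of their paper: the KPZ formula and the polynomial growth of point-to-point distances.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Liouville quantum gravity (LQG) is a family of random geometries built from the Gaussian free field (GFF). It is indexed by the matter central charge $\ccM=25-6Q^2$. When $Q\ge 2$, an LQG surface has an area measure, and one can discretize the surface by cutting it into dyadic squares of comparable area. Gwynne, Holden, Pfeffer, and Remy~\cite{GHPR} observed that a version of this subdivision makes sense for every $Q>0$. They proposed it as a model of LQG with $\ccM\in(1,25)$, i.e., $Q\in(0,2)$. In this phase there are points near which the subdivision never stops.

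There are three main results in~\cite{GHPR}: a KPZ formula, superpolynomial growth of balls, and polynomial growth of distances. The second has by far the longest proof, and our main purpose is to simplify that proof. The other two results follow quickly from the same lemmas, so we prove all three. We use no result from~\cite{GHPR}. The only outside inputs are textbook facts, which are listed in Section~\ref{sec-facts}.

\subsection{Definition of the model}

Let $h$ be the whole-plane GFF whose average over the unit circle is zero. Its covariance is
\begin{equation}\label{eqn-cov}
\op{Cov}(h(z),h(w))=\log\frac{\max(|z|,1)\max(|w|,1)}{|z-w|}.
\end{equation}
Write $h_r(z)$ for the average of $h$ over $\partial B_r(z)$. A \emph{dyadic square} is a closed square of the form $2^n(a+[0,1]^2)$ with $n\in\BB Z$ and $a\in\BB Z^2$. Fix $Q>0$. For a dyadic square $S$ with side length $|S|$ and center $v_S$, set
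\[
h(S):=h_{|S|/2}(v_S),\qquad M_h(S):=e^{h(S)}|S|^Q .
\]

\begin{defn}
For $\ep>0$, a \emph{tile} is a dyadic square $S$ such that $M_h(S)\le\ep$ and $M_h(S')>\ep$ for every dyadic $S'\supsetneq S$. The tiles form a graph $\mcl S_h^\ep$, in which two tiles are adjacent when they share a segment of positive length. A \emph{singularity} is a point which belongs to no tile.
\end{defn}

Distinct tiles have disjoint interiors. Let $D_h^\ep(z,w)$ be the least graph distance between a tile containing $z$ and a tile containing $w$. Let $\mcl B_r(0)$ be the set of tiles of $\mcl S_h^1$ within graph distance $r$ of a tile containing $0$. Distances and cardinalities may take the value $\infty$.

\subsection{Main results}

The following statements are Theorem 1.5, Theorem 1.6, and Proposition 1.8 of~\cite{GHPR}. For $X\subset\BB C$, let $N_h^\ep(X)$ count the tiles of $\mcl S_h^\ep$ which meet $X$, and let $N_n(X)$ count the dyadic squares of side $2^{-n}$ which meet $X$.

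\begin{thm}[KPZ formula]\label{thm-kpz}
Let $Q>0$ and $x\ge0$. Let $X$ be a random subset of a deterministic compact set, independent of $h$. For $x<Q^2/2$ put $q(x):=Q-\sqrt{Q^2-2x}$.
\begin{itemize}
\item (Upper bound) If $x<Q^2/2$ and $\BB E[N_n(X)]\le 2^{xn+o(n)}$, then
\[
\limsup_{\ep\to0}\frac{\log\BB E[N_h^\ep(X)]}{\log\ep^{-1}}\le q(x)
\qquad\text{and a.s.}\qquad
\limsup_{\ep\to0}\frac{\log N_h^\ep(X)}{\log\ep^{-1}}\le q(x).
\]
\item (Lower bound) Suppose that $X$ a.s.\ has Hausdorff dimension at least $x$. If $x<Q^2/2$, then a.s.
\[
\liminf_{\ep\to0}\frac{\log N_h^\ep(X)}{\log\ep^{-1}}\ge q(x).
\]
If $x>Q^2/2$, then a.s., for all small $\ep$, the set $X$ contains infinitely many singularities and $N_h^\ep(X)=\infty$.
\end{itemize}
\end{thm}

In the lower bound, $X$ is understood to be a non-empty Borel set. The same is implicit in~\cite{GHPR}, where the proof goes through~\cite[Theorem 4.1]{GHM}. By conditioning on $X$, the theorem determines the a.s.\ exponent of $N_h^\ep(X)$ whenever the Minkowski and Hausdorff dimensions of $X$ a.s.\ have a common value $x\neq Q^2/2$.

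\begin{thm}[Superpolynomial ball volume growth]\label{thm-ball}
If $Q\in(0,2)$, then a.s.
\[
\lim_{r\to\infty}\frac{\log\#\mcl B_r(0)}{\log r}=\infty .
\]
\end{thm}

\begin{prop}[Point-to-point distances]\label{prop-ptwise}
For each $Q>0$ there are $\underline\xi,\overline\xi\in(0,\infty)$ such that, for any fixed $z\ne w$, a.s.
\[
\ep^{-\underline\xi+o(1)}\le D_h^\ep(z,w)\le\ep^{-\overline\xi+o(1)}\qquad\text{as }\ep\to0 .
\]
\end{prop}

Theorem~\ref{thm-kpz} is proved in Section~\ref{sec-kpz}. Theorem~\ref{thm-ball} and Proposition~\ref{prop-ptwise} are proved in Section~\ref{sec-ball}, which does not depend on Section~\ref{sec-kpz}.

\subsection{Basic notation}

We write $\BB S=[0,1]^2$. For a dyadic square $S$ and $k\ge0$, we write $\mcl D_k(S)$ for the set of the $4^k$ dyadic subsquares of $S$ of side $2^{-k}|S|$. The letters $c,C$ denote deterministic positive constants which may change from line to line. The $s$-energy of a measure $\nu$ is $I_s(\nu):=\iint|z-w|^{-s}\,\nu(dz)\,\nu(dw)$.

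\section{Further discussion of earlier work}

\noindent\textbf{The original proof.}
The only earlier proof of Theorem~\ref{thm-ball} that we know of is in~\cite[Sections 4 and 5]{GHPR}. We keep its guiding idea, which is to approach points of thickness slightly above $Q$ by joining rectangle crossings at successive scales. Three things become simpler.
\begin{enumerate}
\item In~\cite{GHPR}, a crossing is found by following an SLE$_4$ level line. Its probability is then improved by a Peierls argument for a finite-range approximation of the field. Proposition~\ref{prop-cross} replaces both steps and works directly with $h$.
\item The failure probability in Proposition~\ref{prop-cross} allows a union bound over all the squares involved. One distance estimate therefore holds for all squares at once. There is no separate analysis of large squares or of fields with a logarithmic singularity, and no sampling from the Liouville measure.
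\item We rescale only once, to a single random square which serves for all radii. So we need no quantitative estimate for the number of small squares, and no conditioning on a random value of $\ep$.
\end{enumerate}

\noindent\textbf{Level set percolation.}
The method of conditioning on a cluster and averaging the field against harmonic measure goes back to Bricmont, Lebowitz, and Maes~\cite{BLM}. The argument closest to our Proposition~\ref{prop-cross} is that of Ding and Li~\cite[Section 2.1]{DL}, who bound the probability of a high contour of the discrete GFF; see also~\cite{DW}. Ding, Gwynne, and Sep\'ulveda~\cite[Proposition 2.1]{DGS} prove a Gaussian tail bound for the discrete GFF in the hard crossing direction, using an isomorphism theorem. A related qualitative fact, the total disconnectedness of thick points, is proved in~\cite{APP} using CLE$_4$. Our variant grows the cluster from the lowest square of a path, at the height of that square. The cluster then depends only on differences of the field, and one covariance computation suffices.
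\medskip

\noindent\textbf{Joining crossings.}
The sets $\Gamma(S)$ in Section~\ref{sec-dist} are a three-path version of the ``hashes'' used by Pfeffer~\cite[Section 3.1]{Pfe}. That paper proves a KPZ formula and infinite dimensionality for the continuum LQG metric, rather than for $\mcl S_h^\ep$.
\medskip

\noindent\textbf{Thick points and KPZ.}
Lemma~\ref{lem-thick} is not new. For a square, which is the only case needed for Theorem~\ref{thm-ball}, it follows from~\cite{HMP}. In general it follows from~\cite[Section 4]{GHM}. We include a proof, using a truncated second moment as in~\cite{Ber} and the zero-one argument of~\cite{GHM}. The deduction of the KPZ lower bound from thick points follows~\cite{GHPR}. For the upper bound we replace their use of Laplace's method by a moment bound, in the spirit of~\cite{BS,RV}.

\section{Estimates for the GFF}

\subsection{Standard facts}\label{sec-facts}

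We use the following properties of the GFF; see~\cite{BP,DS}.
\begin{enumerate}[label=(G\arabic*)]
\item The process $h_r(z)$ has a version which is continuous in $(z,r)$. For fixed $z$, the process $W_t(z):=h_{e^{-t}}(z)-h_1(z)$ is a standard two-sided Brownian motion.
\item For fixed $z$ and $r>0$, the field $h(z+r\,\cdot)-h_r(z)$ has the law of $h$. In particular, by~\eqref{eqn-cov}, the field $h-h_3(0)$ has covariance $\log(3/|z-w|)$ on $B_3(0)$.
\item Uniformly for $z,w,a,b$ in bounded sets,
\[
\op{Cov}(h_a(z),h_b(w))=-\log\max(a,b,|z-w|)+O(1).
\]
\item Modulo an additive constant, $h=\sum_i\xi_if_i$, where the $f_i$ are deterministic smooth functions and the $\xi_i$ are i.i.d.\ standard Gaussians.
\end{enumerate}
We also use four classical results.
\begin{enumerate}[label=(F\arabic*)]
\item The supremum of the absolute value of a continuous centered Gaussian process on a compact set exceeds $t$ with probability at most $Ce^{-ct^2}$ \cite[Theorem 2.1.1]{AT}.
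\item If $X$ is Borel and $0<s<\dim_{\mcl H}X$, then some probability measure supported on a compact subset of $X$ has finite $s$-energy \cite[Chapter 8]{Mat}.
\item Let $F\subset\BB C$ be compact and connected, with diameter $d>0$. There are a probability measure $\mu$ on $F$, its \emph{equilibrium measure}, and a number $V\le\log(4/d)$ such that the potential $U(z)=\int\log|z-w|^{-1}\mu(dw)$ is at most $V$ on $\BB C$ and equals $V$ on the interior of $F$ \cite[Sections 3.3, 4.2, and 5.3]{Ran}.
\item (Planar duality) Color the squares of a rectangular grid black and white. Either a path of side-adjacent white squares joins the left and right sides, or a connected union of closed black squares joins the top and bottom.
\end{enumerate}

\subsection{Basic estimates for squares}

For a dyadic square $S$, let
\[
\omega(S):=\sup\big\{|h_{|S|/2}(w)-h(S)| : |w-v_S|\le3|S|\big\}.
\]
By (G2), the law of $\omega(S)$ does not depend on $S$. So (F1) gives universal constants such that
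\begin{equation}\label{eqn-osc}
\BB P[\omega(S)\ge t]\le Ce^{-ct^2},\qquad t>0 .
\end{equation}

\begin{lem}\label{lem-basic}
\begin{enumerate}[label=(\alph*)]
\item Almost surely, for every bounded set $X$ and every $\eta>0$ there is $L<\infty$ such that each dyadic $S$ meeting $X$ with $|S|\le1$ satisfies
\[
\omega(S)\le\eta\log|S|^{-1}+L,\qquad |h(S)|\le3\log|S|^{-1}+L .
\]
\item For each fixed $z$, a.s.\ $M_h(S)=|S|^{Q+o(1)}$ as $|S|\to0$ or $|S|\to\infty$ along dyadic squares containing $z$.
\end{enumerate}
\end{lem}
\begin{proof}
A fixed ball meets $O(4^n)$ dyadic squares of side $2^{-n}$. For each of them,~\eqref{eqn-osc} gives $\BB P[\omega(S)>\eta\log2^n]\le Ce^{-c\eta^2n^2}$, and (G3) gives $\BB P[|h(S)|>3\log2^n]=O(2^{-9n/2})$. So (a) follows from the Borel--Cantelli lemma.

For (b), note that $|h(S)-h_{|S|/2}(z)|\le\omega(S)$ if $z\in S$. At most four squares of each size contain $z$, so along these squares $\omega(S)=o(|\log|S||)$ by~\eqref{eqn-osc} and Borel--Cantelli. Finally, $h_r(z)=o(|\log r|)$ by (G1).
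\end{proof}

\begin{lem}\label{lem-tiles}
Almost surely, the following hold for all $\ep>0$.
\begin{enumerate}[label=(\alph*)]
\item Each dyadic square $S$ with $M_h(S)\le\ep$ is contained in a unique tile.
\item For each bounded $X$, the infimum of $M_h(S)$ over dyadic squares $S$ meeting $X$ with $|S|\ge1$ is positive.
\item Let $\Gamma$ be a connected union of at most $N$ dyadic squares, each with $M_h\le\ep$. Then any two tiles which meet $\Gamma$ are within graph distance $2N+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem-basic}(b) at every point with dyadic rational coordinates. Then $M_h\to\infty$ along the ancestors of every dyadic square, which gives (a) and (b).

Suppose two distinct tiles intersect but are not adjacent. Then they occupy opposite quadrants at a common corner. A small enough dyadic square at that corner, in a third quadrant, has $M_h\le\ep$. The tile containing it is adjacent to both. Hence intersecting tiles are within distance $2$. Now (c) follows, since the connected set $\Gamma$ is covered by at most $N$ tiles.
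\end{proof}

\subsection{Thick points}

\begin{lem}\label{lem-thick}
Let $X$ be a deterministic bounded Borel set. Let $\alpha,\eta>0$ and $0<s<\dim_{\mcl H}X-\alpha^2/2$. Almost surely, there are a set $E\subset X$ and $L<\infty$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $\delta>0$, at least $L^{-1}\delta^{-s}$ squares of side at most $\delta$ are needed to cover $E$.
\item Each dyadic square $S$ meeting $E$ with $|S|\le1$ satisfies
\[
L^{-1}|S|^{Q-\alpha+\eta}\le M_h(S)\le L|S|^{Q-\alpha-\eta}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to treat small $\eta$ and to prove (ii) with $2\eta$ in place of $\eta$. By (F2), there is then a probability measure $\nu$ on a compact set $K\subset X$ with $I_{s+\alpha^2/2+\alpha\eta}(\nu)<\infty$. For $\ell\in\BB N$ and $t\ge0$, define
\[
E_t^\ell:=\{z\in K:|W_u(z)-\alpha u|\le\eta u+\ell\ \ \forall u\in[0,t]\},\qquad
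\nu_t(dz):=\mathbf 1_{E_t^\ell}(z)\,e^{\alpha W_t(z)-\alpha^2t/2}\,\nu(dz).
\]
By Girsanov's theorem, $\BB E[\nu_t(K)]$ is the probability that a Brownian motion stays within $\eta u+\ell$ of zero at all times $u\le t$. Fix $\ell$ so that this is at least $1/2$ for all $t$.

For distinct $z,w\in K$, put $u=\min(t,\log^+|z-w|^{-1})$. By (G3), the covariance of $W_t(z)-W_u(z)$ and $W_t(w)$ is $O(1)$, so their sum has variance $2t-u+O(1)$. Also, $W_u(z)\le(\alpha+\eta)u+\ell$ if $z\in E_t^\ell$. Therefore
\[
\BB E\Big[\mathbf 1_{E_t^\ell}(z)\,e^{\alpha W_t(z)+\alpha W_t(w)-\alpha^2t}\Big]
\le Ce^{\alpha(\alpha+\eta)u-\alpha^2u/2}\le C|z-w|^{-\alpha^2/2-\alpha\eta}.
\]
It follows that $\BB E[I_s(\nu_t)]$ is bounded in $t$. Since $K$ is bounded, so is $\BB E[\nu_t(K)^2]$. By the Paley--Zygmund and Markov inequalities,
\[
\BB P\big[\nu_t(K)\ge1/4,\ I_s(\nu_t)\le C\big]\ge c\qquad\text{for all }t.
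\]
With probability at least $c$, this event occurs for infinitely many integers $t$. The sets $E_t^\ell$ are compact and decreasing, and energy is lower semicontinuous. So a subsequential weak limit of $\nu_t/\nu_t(K)$ along these integers is a probability measure of finite $s$-energy on $E^\ell:=\bigcap_tE_t^\ell$.

The event that $E^\ell$ carries such a measure for \emph{some} $\ell$ is unchanged when a continuous function is added to $h$. By (G4) and Kolmogorov's zero-one law, it has probability one. Take $E=E^\ell$ for such an $\ell$, and call the measure $\sigma$.

If $N$ squares of side at most $\delta$ cover $E$, partition $E$ into Borel sets $A_1,\dots,A_N$ of diameter at most $2\delta$. Then
\[
I_s(\sigma)\ge(2\delta)^{-s}\sum_i\sigma(A_i)^2\ge(2\delta)^{-s}/N,
\]
which is (i). For (ii), take $z\in E\cap S$. Combine the definition of $E$ with $|h(S)-h_{|S|/2}(z)|\le\omega(S)$, Lemma~\ref{lem-basic}(a), and the boundedness of $h_1$ on $K$.
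\end{proof}

\section{The KPZ formula}\label{sec-kpz}

\begin{proof}[Proof of Theorem~\ref{thm-kpz}, upper bound]
Fix $q\in(q(x),Q)$, so that $x<qQ-q^2/2$. Let $Z$ be the sum of $M_h(S)^q$ over all dyadic $S$ meeting $X$ with $|S|\le1$. By (G3) and independence,
\[
\BB E[Z]\le C\sum_{n\ge0}\BB E[N_n(X)]\,2^{-n(qQ-q^2/2)}<\infty .
\]
At most $C$ tiles of side at least $1$ meet $X$. The parent of any other tile meeting $X$ contributes more than $\ep^q$ to $Z$. Hence $N_h^\ep(X)\le C+4Z\ep^{-q}$ for every $\ep$. Both bounds follow on letting $q\downarrow q(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kpz}, lower bound]
By conditioning, we may assume that $X$ is deterministic. Fix a countable dense subset $X_0\subset X$. By Lemmas~\ref{lem-basic}(b) and~\ref{lem-tiles}(a), a.s.\ every point of $X_0$ lies in a tile for every $\ep$. This settles the case $x=0$. By Lemma~\ref{lem-tiles}(b), we may take $\ep$ so small that all tiles meeting $X$ have side less than $1$.

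Suppose $0<x<Q^2/2$. Let $\alpha=q(x)$, so that $x-\alpha^2/2=\alpha(Q-\alpha)>0$. Apply Lemma~\ref{lem-thick} with $\eta<Q-\alpha$ and $s<\alpha(Q-\alpha)$. By the upper bound in (ii), the tiles cover $E$. By the lower bound in (ii), each tile meeting $E$ has side at most $(L\ep)^{1/(Q-\alpha+\eta)}$. So (i) gives
\[
N_h^\ep(X)\ge L^{-1}(L\ep)^{-s/(Q-\alpha+\eta)}.
\]
Now let $\eta\downarrow0$ and $s\uparrow\alpha(Q-\alpha)$ along sequences.

Suppose $x>Q^2/2$. Apply Lemma~\ref{lem-thick} with $\alpha\in(Q,\sqrt{2x})$, $\eta=\alpha-Q$, and any $s\in(0,x-\alpha^2/2)$. The set $E$ is infinite by (i). If $\ep<1/L$, it consists of singularities by (ii). If only finitely many tiles met $X$, their union would be a closed set containing $X_0$, and hence containing $E$. This is impossible, so $N_h^\ep(X)=\infty$.
\end{proof}

\section{Ball volume growth is superpolynomial}\label{sec-ball}

The proof of Theorem~\ref{thm-ball} has three steps.
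\begin{enumerate}
\item \textbf{Crossings.} Split a square into $4^k$ subsquares. Except with probability $e^{-ck^2}$, those on which the field has risen by a fixed multiple of $k$ form no long connected set.
\item \textbf{Distance from a small square to a large square.} Consequently, one can descend $k^{3/2}$ dyadic generations in at most $5^k$ graph steps, provided $M_h\le2^{Qk/2}$ along the way.
\item \textbf{Lower bound for the number of small squares.} There are exponentially many lines of descent along which $M_h$ stays above $1$ and grows at an arbitrarily small exponential rate.
\end{enumerate}
The first two steps are valid for every $Q>0$.

\subsection{Crossings}

Call a family $A\subset\mcl D_k(S)$ \emph{long} if its union is connected and has diameter at least $|S|/2$. Squares are closed, so contacts at corners count here.

\begin{prop}\label{prop-cross}
There are universal constants $c,C>0$ such that, for each dyadic square $S$, each $k\ge1$, and each $t>0$,
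\[
\BB P\Big[\exists\text{ a long }P\subset\mcl D_k(S)\text{ with }\min_{T\in P}h(T)\ge h(S)+t\Big]\le C4^ke^{-ct^2}.
\]
\end{prop}

\begin{proof}
By (G2) we may take $S=\BB S$. The event is unchanged if we replace $h$ by $g:=h-h_3(0)$, which has covariance $\log(3/|z-w|)$ on $B_3(0)$. Write $\mcl D=\mcl D_k(\BB S)$ and $\delta=2^{-k-1}$, so that $g(T)=g_\delta(v_T)$ for $T\in\mcl D$. All the circles below lie in $B_3(0)$, since $\sqrt2+5\delta<3$.
\medskip

\noindent\textit{Step 1: An average which is independent of the differences.}
Fix a deterministic long family $A\subset\mcl D$. Let $F_A$ be the closed $4\delta$-neighborhood of its union. Let $\mu_A$, $U_A$, and $V_A\le\log8$ be given by (F3) for the set $F_A$. Define the centered Gaussian variable
\[
Y_A:=\int g_\delta(w)\,\mu_A(dw).
\]
If $\theta,\theta'$ are independent uniform points of the unit circle, then Fubini's theorem gives
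\begin{equation}\label{eqn-key}
\op{Cov}\big(Y_A,g_\delta(z)\big)=\log3+\BB E\big[U_A(z+\delta\theta-\delta\theta')\big],\qquad z\in F_A .
\end{equation}
Integrating against $\mu_A$ and using $U_A\le V_A$, we get $\op{Var}Y_A\le\log24$.

Let $A^+\supset A$ be the set of squares in $\mcl D$ which intersect a member of $A$. If $T\in A^+$, then $v_T$ is within $\sqrt2\,\delta$ of the union of $A$. So the closed disk of radius $2\delta$ about $v_T$ lies in the interior of $F_A$, where $U_A=V_A$. By~\eqref{eqn-key}, $\op{Cov}(Y_A,g(T))=\log3+V_A$ for every $T\in A^+$. Since all these variables are jointly Gaussian,
\begin{equation}\label{eqn-indep}
Y_A\text{ is independent of }\big(g(T)-g(T')\big)_{T,T'\in A^+}.
\end{equation}

\noindent\textit{Step 2: Summing over clusters.}
For $T_0\in\mcl D$, let $\mcl C(T_0)$ be the cluster of $T_0$ in $\{T\in\mcl D:g(T)\ge g(T_0)\}$, where two squares are joined if they intersect. Let $A$ be a long family containing $T_0$. The event $\{\mcl C(T_0)=A\}$ says that $g(T)-g(T_0)$ is non-negative for $T\in A$ and negative for $T\in A^+\setminus A$. By~\eqref{eqn-indep}, this event is independent of $Y_A$. These events are disjoint as $A$ varies, so
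\begin{equation}\label{eqn-sum}
\BB P\big[\mcl C(T_0)\text{ is long},\ Y_{\mcl C(T_0)}\ge t/3\big]
=\sum_{A\text{ long}}\BB P[\mcl C(T_0)=A]\,\BB P[Y_A\ge t/3]\le e^{-t^2/(18\log24)}.
\end{equation}

\noindent\textit{Step 3: Starting from the lowest square.}
By~\eqref{eqn-sum},~\eqref{eqn-osc}, and a union bound over $\mcl D$, the following hold outside an event of probability at most $C4^ke^{-ct^2}$:
\[
Y_{\mcl C(T)}<t/3\ \text{ whenever $\mcl C(T)$ is long},\qquad
\max_{T\in\mcl D}\omega(T)<t/3,\qquad g(\BB S)>-t/3 .
\]
Assume these bounds. Let $P$ be any long family, and let $T_0$ minimize $g$ over $P$. Then $A:=\mcl C(T_0)$ contains $P$, so it is long. Each $w\in F_A$ is within $(4+\sqrt2)\delta\le3|T|$ of the center of some $T\in A$. Hence
\[
g_\delta(w)\ge g(T)-t/3\ge g(T_0)-t/3 .
\]
Integrating against $\mu_A$ gives $g(T_0)\le Y_A+t/3<2t/3<g(\BB S)+t$.
\end{proof}

\subsection{Distance from a small square to a large square}\label{sec-dist}

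\begin{defn}
Let $R$ be a dyadic square. A square $S\in\mcl D_n(R)$ is \emph{$(k,\ep)$-accessible in $R$} if $n\le k^{3/2}$ and
\[
M_h(S')\le2^{Qk/2}\ep\qquad\text{for every dyadic $S'$ with }S\subset S'\subset R .
\]
\end{defn}

\begin{prop}\label{prop-dist}
Almost surely, for each dyadic square $R$ there is $k_0$ such that the following holds for all $k\ge k_0$ and all $\ep>0$. To each square $S$ which is $(k,\ep)$-accessible in $R$, one can assign a tile $\tau(S)\in\mcl S_h^\ep$ so that
\begin{itemize}
\item $\tau(S)$ either contains $S$ or is contained in $S$;
\item any two assigned tiles are within graph distance $5^k$.
\end{itemize}
\end{prop}

Note that if $S$ is contained in a tile, then $\tau(S)$ must be that tile. Otherwise $\tau(S)\subset S$.

\begin{proof}
There are countably many dyadic squares, so we may fix $R$. Call $T\in\mcl D_k(S)$ \emph{low} for $S$ if $h(T)\le h(S)+\frac Q2\log2^k$. Equivalently,
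\begin{equation}\label{eqn-low}
M_h(T)\le2^{-Qk/2}M_h(S).
\end{equation}
Call $S$ \emph{$k$-good} if every long family in $\mcl D_k(S)$ contains a low square. By Proposition~\ref{prop-cross}, the probability that some $S\in\mcl D_n(R)$ with $n\le k^{3/2}$ is not $k$-good is at most
\[
C\,4^{k^{3/2}+k}\,e^{-cQ^2k^2}.
\]
This is summable in $k$. So a.s., for all large $k$, all these squares are $k$-good. Fix such a $k$.

Let $S$ be $k$-good. By (F4), there are three paths of low squares in $\mcl D_k(S)$: a left-right crossing of the upper half of $S$, a left-right crossing of the lower half, and a top-bottom crossing of $S$. Let $\Gamma(S)\subset S$ be their union. It is connected, since the vertical crossing meets both horizontal ones. If $S'\in\mcl D_1(S)$ is also $k$-good, then
\begin{equation}\label{eqn-glue}
\Gamma(S)\cap\Gamma(S')\neq\emptyset .
\end{equation}
Indeed, the horizontal crossing of the half of $S$ which contains $S'$ includes a left-right crossing of $S'$. This meets the vertical crossing in $\Gamma(S')$.

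Now let $S$ be $(k,\ep)$-accessible. Its ancestors in $R$ are accessible as well. By~\eqref{eqn-low}, each square used in $\Gamma(S)$ has $M_h\le\ep$. Let $\tau(S)$ be the tile containing one of these squares. The dyadic squares $\tau(S)$ and $S$ have overlapping interiors, so one contains the other.

Given accessible squares $S_1$ and $S_2$, let $\Gamma$ be the union of the sets $\Gamma(S')$ over all dyadic $S'\subset R$ which contain $S_1$ or $S_2$. Both lines of ancestors end at $R$, so $\Gamma$ is connected by~\eqref{eqn-glue}. It meets $\tau(S_1)$ and $\tau(S_2)$. It is a union of at most $2(k^{3/2}+1)4^k$ dyadic squares with $M_h\le\ep$. By Lemma~\ref{lem-tiles}(c), the distance from $\tau(S_1)$ to $\tau(S_2)$ is at most $4(k^{3/2}+1)4^k+2$. This is at most $5^k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ptwise}]
We make no attempt to optimize the exponents. Choose a dyadic square $R$ containing $0$ and $z$, and put $k=\lceil\frac4Q\log_2\ep^{-1}\rceil$. Then $2^{Qk/2}\ep\ge\ep^{-1}$. Take squares $S_0\ni0$ and $S_1\ni z$ in $\mcl D_k(R)$. By Lemma~\ref{lem-basic}(b), $M_h$ is bounded on the dyadic subsquares of $R$ which contain $0$ or $z$, and $M_h(S_i)=\ep^{4+o(1)}$. So for small $\ep$, both squares are $(k,\ep)$-accessible and both are contained in tiles. Proposition~\ref{prop-dist} gives $D_h^\ep(0,z)\le5^k$, and the same holds for $w$. Tiles containing $0$ are within distance $2$ of each other, by the proof of Lemma~\ref{lem-tiles}. Hence $D_h^\ep(z,w)\le2\cdot5^k+2\le\ep^{-10/Q}$ for small $\ep$.

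By Lemmas~\ref{lem-basic}(a) and~\ref{lem-tiles}(b), for small $\ep$ every tile $S$ meeting $B_{|z-w|}(z)$ satisfies $e^{-L}|S|^{Q+3}\le M_h(S)\le\ep$. A path of tiles from $z$ to $w$ joins the center of this ball to its boundary. So $D_h^\ep(z,w)\ge\ep^{-1/(Q+3)+o(1)}$.
\end{proof}

\subsection{Lower bound for the number of small squares}

From now on $Q\in(0,2)$, and we fix $s\in(0,2-Q^2/2)$. The point of the next lemma is that $s$ does not depend on $\beta$.

\begin{lem}\label{lem-count}
For each $\beta>0$, a.s.\ there are a square $R=2^m\BB S$, with $m\in\BB N$, and $L<\infty$ such that the following holds. For each $n\ge0$, at least $L^{-1}2^{sn}$ squares $S\in\mcl D_n(R)$ are contained in no tile of $\mcl S_h^1$ and satisfy
\[
M_h(S')\le L2^{\beta n}\qquad\text{for every dyadic $S'$ with }S\subset S'\subset R .
\]
\end{lem}
\begin{proof}
Let $\Lambda(h)$ be the least positive integer $\Lambda$ such that, for each $n\ge0$, at least $\Lambda^{-1}2^{sn}$ squares $S\in\mcl D_n(\BB S)$ satisfy
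\begin{equation}\label{eqn-tube}
\Lambda^{-1}\le M_h(S')\le\Lambda2^{\beta n}\qquad\text{for every dyadic $S'$ with }S\subset S'\subset\BB S .
\end{equation}
Choose $\eta\in(0,\beta/2)$ so small that $\alpha:=Q+\eta$ satisfies $s<2-\alpha^2/2$. Apply Lemma~\ref{lem-thick} with $X=\BB S$, and consider the squares of $\mcl D_n(\BB S)$ which meet $E$. This shows that $\Lambda(h)<\infty$ a.s.

It remains to raise the lower bound in~\eqref{eqn-tube} above $1$. The field $h^m:=h(2^m\cdot)-h_{2^m}(0)$ has the law of $h$, and
\[
M_h(2^mS)=\lambda_mM_{h^m}(S),\qquad\text{where }\lambda_m:=2^{Qm}e^{h_{2^m}(0)} .
\]
By (G1), $\lambda_m\to\infty$ a.s., whereas the law of $\Lambda(h^m)$ does not depend on $m$. Hence $\BB P[\Lambda(h^m)<\lambda_m]\to1$, so a.s.\ $\Lambda(h^m)<\lambda_m$ for infinitely many $m$. By Lemma~\ref{lem-basic}(b), we can choose such an $m$ for which all ancestors of $R=2^m\BB S$ have $M_h>1$.

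Suppose $S$ satisfies~\eqref{eqn-tube} for $h^m$, with $\Lambda=\Lambda(h^m)$. Then $2^mS$ and all its ancestors have $M_h>1$, so $2^mS$ is contained in no tile. The lemma follows with $L=\lambda_m\Lambda(h^m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-ball}}

\begin{proof}
Fix $K\in\BB N$, and let $R$ and $L$ be given by Lemma~\ref{lem-count} with $\beta=Q/(4K)$. By Lemma~\ref{lem-basic}(b), there is a dyadic square $S_0\subset R$ with $0\in S_0$ and $M_h(S_0)\le1$.

Let $k$ be large and put $n=Kk$. Then $n\le k^{3/2}$ and $L2^{\beta n}=L2^{Qk/4}\le2^{Qk/2}$. So the squares $S\in\mcl D_n(R)$ supplied by Lemma~\ref{lem-count} are $(k,1)$-accessible in $R$. The fixed square $S_0$ is also $(k,1)$-accessible for large $k$.

Apply Proposition~\ref{prop-dist} with $\ep=1$. The tile $\tau(S_0)$ contains $0$. None of the squares $S$ is contained in a tile, so $\tau(S)\subset S$ and the tiles $\tau(S)$ are distinct. All of them are within distance $5^k$ of $\tau(S_0)$. Therefore
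\[
\#\mcl B_{5^k}(0)\ge L^{-1}2^{sKk}\qquad\text{for all large }k .
\]
Since $\#\mcl B_r(0)$ is non-decreasing in $r$, a.s.
\[
\liminf_{r\to\infty}\frac{\log\#\mcl B_r(0)}{\log r}\ge\frac{sK\log2}{\log5}.
\]
This holds for every $K\in\BB N$, and $s$ does not depend on $K$.
\end{proof}

\end{document}
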